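\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Fluctuations around self-organized criticality\\ in a discrete model for Smoluchowski's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random graph process on $N$ particles in which a cluster becomes inert when its size reaches a threshold $\a$. For $N^{2/3}\log^\gamma N\ll\a\ll N$ with $\gamma>1/3$, Merle and Normand showed that about $N/t$ particles remain in solution at time $t>1$, and that a typical cluster is then a critical Galton--Watson tree. They conjectured that $1\ll\a\ll N$ suffices. We prove this conjecture, and determine the fluctuations around $N/t$ for all $\log^2N\ll\a\ll N$. They are of order $\a+N^{1/2}\a^{1/4}$ and have three regimes. Below $N^{2/3}$ they converge to an Ornstein--Uhlenbeck process, and above $N^{2/3}$ they follow a sawtooth. At $N^{2/3}$ they converge to a stationary jump process with marginal density proportional to $H(\lam)H(-\lam)$, where $H(\lam)$ is the limiting probability that the Erd\H{o}s--R\'enyi graph at position $\lam$ of the critical window has no cluster above the threshold. We also find the law of the size of the inert clusters when $1\ll\a\ll N^{2/3}$. The main tool is an exact formula for the drift of the mass in solution.
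\end{abstract}

\noindent\textbf{Keywords}: Erd\H{o}s--R\'enyi random graph, frozen percolation, gelation, Ornstein--Uhlenbeck process, self-organized criticality, Smoluchowski's coagulation equation

\medskip
\noindent\textbf{MSC 2020}: Primary: 60K35; Secondary: 05C80, 60F17

\section{Introduction}

\subsection{Motivation}

When clusters merge at a rate equal to the product of their sizes, their concentrations are modelled by Smoluchowski's equation
\begin{equation}\label{eq:smolu}
\frac{\mathrm d}{\mathrm dt}c_t(m)=\frac12\sum_{i+j=m}ij\,c_t(i)c_t(j)-m\,c_t(m)\sum_{j\ge1}j\,c_t(j).
\end{equation}
If all particles are isolated at time $0$, the mass $\sum_m mc_t(m)$ equals $1\wedge t^{-1}$ \cite{Kokholm}. From time $1$ on, matter thus escapes to an inert \emph{gel}. To reproduce this with $N$ particles, one may run the Erd\H{o}s--R\'enyi process and freeze each cluster whose size reaches a threshold $\a=\a(N)$, where
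\begin{equation}\label{eq:alpha0}
1\ll\a\ll N.
\end{equation}
This model was proposed by Aldous \cite{Aldous98,AldousFP}. Fournier and Lauren\c{c}ot \cite{FL} proved that such a cutoff leads to \eqref{eq:smolu}.

Merle and Normand \cite{MN} studied the graph formed by the clusters which are not frozen. They showed that it is an Erd\H{o}s--R\'enyi graph conditioned to have no component above the threshold. Under the assumption
\begin{equation}\label{eq:alphaMN}
N^{2/3}\log^\gamma N\ll\a\ll N\quad\text{for some }\gamma>1/3,
\end{equation}
they deduced that this graph stays critical after time $1$, which is an instance of self-organized criticality. Their method is to discard the conditioning, and it does not apply when $\a=O(N^{2/3})$. They conjectured that the conclusion nevertheless holds under \eqref{eq:alpha0}.

Two questions are therefore left: is the graph critical for every threshold, and how close to criticality does it stay? We answer them by keeping the conditioning, and computing exactly the force which pulls the system back to the critical point.

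\subsection{Definition of the model}

Let $\a=\a(N)$ be integers satisfying \eqref{eq:alpha0}, which is assumed throughout. Each pair of particles in $[N]=\{1,\dots,N\}$ is \emph{activated} at an independent exponential time of rate $1/N$. A cluster is \emph{large} if it has at least $\a$ particles. An activated pair becomes a link, unless one of its two particles already lies in a large cluster. The large clusters form the \emph{gel}, and the other particles are \emph{in solution}. We use the following notation.
\begin{itemize}
\item $S(t)$ is the set of particles in solution at time $t$, and $X_t=\#S(t)$. Processes are c\`adl\`ag.
\item $p_t=1-e^{-t/N}$ and $w_t=p_t/(1-p_t)=e^{t/N}-1$.
\item $Y_t=w_tX_t-1$ measures the distance to criticality.
\item $ER(n,p)$ is the Erd\H{o}s--R\'enyi graph, and $ER'(n,p)$ is this graph conditioned to have no large component.
\item $\mathrm{GW}(\lam)$ is the Galton--Watson tree with Poisson offspring law $\cP(\lam)$. Rooted trees are considered up to isomorphism.
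\item w.h.p.\ means with probability tending to $1$ as $N\to\infty$.
\end{itemize}

\subsection{Results}

Our first two theorems extend Theorems 1.2 and 1.3 of \cite{MN} from \eqref{eq:alphaMN} to \eqref{eq:alpha0}, as conjectured in Section 7.4 there. The first one also gives a rate.

\begin{theorem}\label{th:conv}
Let $1<t_0<T$. There are constants $c,C>0$, depending only on $t_0$ and $T$, such that for $N$ large enough and all $t\in[t_0,T]$,
\[
\E\left[\left(X_t-N/t\right)^2\right]\le C\left(\a^2+N\sqrt\a+N^2e^{-c\sqrt\a}\right).
\]
In particular, $\sup_{t\ge0}|X_t/N-1\wedge t^{-1}|\to0$ in probability.
\end{theorem}

\begin{theorem}\label{th:typical}
Let $t\ge0$, and let $\cC_{\rm typ}(t)$ be the cluster of a uniform particle in solution, rooted at that particle. For every finite rooted tree $\cT$,
\[
\P(\cC_{\rm typ}(t)=\cT)\longrightarrow\P(\mathrm{GW}(t\wedge1)=\cT).
\]
\end{theorem}

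Our main result describes the fluctuations. For small thresholds it involves the constants $\theta\approx0.854$ and $a\approx1.097$ defined by
\begin{equation}\label{eq:theta}
\int_0^1\frac{e^{\theta z}-1}{z^{3/2}}\dd z=2,\qquad a=\frac{e^\theta}{\theta\sqrt{2\pi}}.
\end{equation}
For thresholds of order $N^{2/3}$, fix $\beta>0$. Let $B$ be a standard Brownian motion, and let $\gamma(\lam)$ be the length of the longest excursion of $B_s+\lam s-s^2/2$ above its running minimum. Let $\mathcal A$ be the area under a normalized Brownian excursion. Set
\begin{equation}\label{eq:HK}
\begin{gathered}
H(\lam)=\P(\gamma(\lam)<\beta),\qquad \Psi(x)=\E[e^{x\mathcal A}],\qquad \nu(z)=\frac{\Psi(z^{3/2})}{\sqrt{2\pi z^3}},\\
K(x)=\frac12\int_{x-\beta}^\beta\nu(z)\nu(x-z)\dd z\qquad(\beta<x<2\beta).
\end{gathered}
\end{equation}
We call $\Lambda$ the Markov process on $\R$ which increases at unit speed and jumps from $\lam$ to $\lam-x$ at rate
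\begin{equation}\label{eq:q}
K(x)\,e^{((\lam-x)^3-\lam^3)/6}\,\frac{H(\lam-x)}{H(\lam)}\dd x,\qquad \beta<x<2\beta.
\end{equation}

\begin{theorem}\label{th:fluct}
Fix $t>1$ and let $M=N/t$. With $\sigma$ and $\eps$ as specified below, define
\[
t(s)=t(1+\eps s),\qquad \xi_s=\frac{X_{t(s)}-N/t(s)}{\sigma}.
\]
Convergence is in distribution, in the Skorokhod space $\mathbb D([-L,L])$ for every $L>0$.
\begin{enumerate}
\item If $\log^2N\ll\a\ll N^{2/3}$, take $\sigma=M^{1/2}\a^{1/4}$ and $\eps=\a^{-1/2}$. Then $\xi$ converges to the stationary solution of
\[
\mathrm d\xi_s=-a\,\xi_s\dd s+a\dd B_s.
\]
In particular, $\xi_0$ is asymptotically centered Gaussian with variance $a/2$.
\item If $\a/M^{2/3}\to\beta\in(0,\infty)$, take $\sigma=M^{2/3}$ and $\eps=M^{-1/3}$. Then $\xi$ converges to the stationary version of $\Lambda$. The unique invariant law of $\Lambda$ is
\[
\Pi(\mathrm d\lam)=\frac{H(\lam)H(-\lam)}{\int_\R H(x)H(-x)\dd x}\dd\lam .
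\]
\item If $N^{2/3}\ll\a\ll N$, take $\sigma=\a$ and $\eps=\a/M$, so that $\xi$ has slope $1+o(1)$ between jumps. For all $L,\eta>0$, w.h.p.\ we have $|\xi|\le1/2+\eta$ on $[-L,L]$, and every jump in this interval starts within $\eta$ of $1/2$ and ends within $\eta$ of $-1/2$.
\end{enumerate}
\end{theorem}

The bound of Theorem \ref{th:conv} thus has the right order when $\a\gg\log^2N$. In Point 3, it is attained at times close to $t$, though not necessarily at $t$ itself. Point 3 was proved in \cite{MN} under \eqref{eq:alphaMN}, and we only remove the logarithm. In Points 1 and 2 the conditioning shapes the limit. It is remarkable that $\Pi$ is symmetric, since the dynamics is not.

Under \eqref{eq:alphaMN}, the clusters of the gel have size $(1+o(1))\a$ \cite{MN}. This is false for small thresholds. Let $Z$ be the time at which particle $1$ enters the gel, and $G$ the size of its cluster at that time. Put $Z=G=0$ if this never happens.

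\begin{theorem}\label{th:gel}
If $1\ll\a\ll N^{2/3}$, then $(Z,G/\a)$ converges in distribution to a pair of independent variables. The first has density $t^{-2}$ on $(1,\infty)$, and the second has law
\[
\mu(\mathrm dx)=\frac{(2-x)\,e^{\theta x}}{\pi x\sqrt{x-1}}\dd x,\qquad 1<x<2 .
\]
\end{theorem}

\subsection{Organization of the paper}

The argument goes through the following steps.
\begin{itemize}
\item Section \ref{sec:ER} gathers estimates on Erd\H{o}s--R\'enyi graphs.
\item In Section \ref{sec:struct}, we show that $X$ is a Markov chain, and that the drift of $Y$ is exactly $-\chi\,(Y-\bar y)$. Here $\chi$ is the susceptibility of the conditioned graph, and $\bar y=O(\a/N)$.
\item Section \ref{sec:conv} turns this formula into a Lyapunov inequality and proves Theorem \ref{th:conv}.
\item Section \ref{sec:fluct} treats the three regimes of Theorem \ref{th:fluct}.
\end{itemize}
Theorems \ref{th:typical} and \ref{th:gel} are deduced in Section \ref{sec:conclusion}.

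\subsection{Related works}

\subsubsection{Known results on the present model}

The closest work is \cite{MN}. Our starting point, Lemma \ref{lem:struct}, is their description of the graph in solution, and we use their proof. The law of large numbers alone could also be extracted from the monotonicity of $X$ and the bound of \cite{FL} on the mass of mesoscopic clusters, reproduced in \cite[Section 2.2]{MN}. The substance of the present paper lies in the sharp rate and the limit laws.

The deterministic equation \eqref{eq:smolu} with a cutoff has long been used in physics, see e.g.\ \cite{Lushnikov}. The constant $\theta$ is known from the study of the longest excursion of a random walk \cite{CER}.

\subsubsection{Frozen percolation with linear deletion}

In R\'ath's model \cite{Rath}, there is no threshold, and each cluster is deleted at rate $\lam_N$ times its size. R\'ath, Sz\H{o}ke and Yeo \cite{RSY} recently proved an Ornstein--Uhlenbeck limit for the analogue of $Y$ when $N^{-1/3}\log^{4/3}N\ll\lam_N\ll1$. Like us, they combine the Markov property of the mass with a Lyapunov argument. In their model the graph is an \emph{unconditioned}, slightly subcritical Erd\H{o}s--R\'enyi graph. In Point 1 of Theorem \ref{th:fluct}, by contrast, the graph is critical and conditioned on an event of vanishing probability. They conjecture a stationary limit when $\lam_N$ is of order $N^{-1/3}$. Point 2 is the counterpart of that statement for the threshold model, and does not settle their conjecture.

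\subsubsection{Freezing by cycles}

Contat and Curien \cite{CC} introduced a model in which clusters freeze when they acquire a cycle. In the critical window, its frozen mass has a jump kernel given by a ratio of stable densities, similar in form to \eqref{eq:q}. Viau \cite{Viau} proved that this limiting process, recentered, converges to an invariant law when frozen clusters are inert.

\section{Erd\H{o}s--R\'enyi random graph}\label{sec:ER}

From now on, $1<t_0<T$ are fixed and $N$ is large enough. The letters $c,C$ denote positive constants, depending on $t_0$ and $T$, whose values may change from line to line.

\subsection{Known results}

Let $\cC(1)$ be the component of vertex $1$ in $ER(n,p)$, and $\cC_{\max}$ a largest component. We use four classical facts.
\begin{itemize}
\item[(F1)] If $np\le1-\eta$, then $\E|\cC(1)|\le1/\eta$ and $\P(|\cC(1)|\ge k)\le C_\eta e^{-c_\eta k}$. If $n\to\infty$ and $np\to\lam$, then $\P(\cC(1)=\cT)\to\P(\mathrm{GW}(\lam)=\cT)$ for each finite rooted tree $\cT$. See \cite{vdH}.
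\item[(F2)] If $p=1/n+\lam n^{-4/3}$, then $n^{-2/3}|\cC_{\max}|$ converges in law to $\gamma(\lam)$ \cite{Aldous97}. This law has no atom \cite{JS}.
\item[(F3)] If $np=1+\eta_n$ with $n^{-1/3}\ll\eta_n\ll1$, then $|\cC_{\max}|/(n\eta_n)\to2$ in probability \cite{Bol84,Luczak}.
\item[(F4)] Let $\mathrm{con}(m,j)$ be the number of connected graphs on $[m]$ with $m-1+j$ edges. The ratio $\mathrm{con}(m,j)/m^{m-2+3j/2}$ tends to $\E[\mathcal A^j]/j!$ as $m\to\infty$ \cite{Wright,Spencer}. For all $m,j\ge1$ it is at most $(C/j)^{j/2}$ \cite[Chapter 5]{Bollobas}.
\end{itemize}
Define
\[
\Psi_m(w)=\sum_{j\ge0}\frac{\mathrm{con}(m,j)}{m^{m-2}}\,w^j,\qquad b_m=\frac{m^{m-1}e^{-m}}{m!}\,\Psi_m(w).
\]
Cayley's formula gives $\Psi_m\ge1$, so that $b_m\ge cm^{-3/2}$. By (F4), we have $\Psi_m(w)=1+O(wm^{3/2})$ as long as $wm^{3/2}$ is bounded. Moreover, $\Psi_m(w)\to\Psi(x)$ if $m\to\infty$ and $wm^{3/2}\to x$.

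\subsection{Counting components}

A \emph{state} is a pair $(t,n)$ with $t>0$ and $n\le N$. Given a state, we write $p=p_t$, $w=w_t$ and $y=wn-1$. The state is \emph{regular} if $t\in[1/2,T]$ and $|y|\le1/2$. In that case, $n$ and $1/w$ are of order $N$. Put
\[
\Gamma(n,m)=n(n-1)\cdots(n-m+1)\,(ew)^m\,(1+w)^{-mn+m(m+1)/2}.
\]
A given set of $m$ vertices is a component of $ER(n,p)$ with probability
\[
m^{m-2}w^{m-1}\Psi_m(w)(1+w)^{-mn+m(m+1)/2}.
\]
The expected number of vertices in components of size $m$ is therefore $b_m\Gamma(n,m)/w$. Note also that $\Gamma(n,i)\Gamma(n-i,j)=\Gamma(n,i+j)$.

\begin{lemma}\label{lem:Gamma}
Uniformly over regular states and $m=O(N^{2/3})$,
\[
\log\Gamma(n,m)=m\left(\log(1+y)-y\right)+\frac{ym^2}{2n}-\frac{m^3}{6n^2}+O(N^{-1/3}).
\]
\end{lemma}

\begin{proof}
We have
\[
\log\Gamma(n,m)=m\log(1+y)+m+\sum_{j<m}\log\left(1-\frac jn\right)-\left(mn-\frac{m(m+1)}2\right)\log(1+w).
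\]
The sum equals $-m^2/(2n)-m^3/(6n^2)+O(m/N+m^4/N^3)$. The last product equals $wmn-wm^2/2+O(m/N)$. It remains to substitute $w=(1+y)/n$.
\end{proof}

\begin{lemma}\label{lem:riemann}
Suppose that $\a/\ell\to\beta\in(0,\infty)$ and $w\ell^{3/2}\to\omega\in\{0,1\}$. Then the finite measures
\[
\frac\ell2\sum_{i,j<\a,\ i+j\ge\a}b_ib_j\,\delta_{(i+j)/\ell}
\]
converge weakly. If $\omega=1$, the limit is $K(x)\dd x$. If $\omega=0$ and $\beta=1$, it is
\[
\frac{2-x}{\pi x^2\sqrt{x-1}}\dd x\qquad\text{on }(1,2).
\]
\end{lemma}

\begin{proof}
If $i/\ell\to z>0$, then $\ell^{3/2}b_i\to\Psi(\omega z^{3/2})/\sqrt{2\pi z^3}$. The terms with $i,j\ge\eta\ell$ thus form a Riemann sum. For a given $i\le\eta\ell$, there are $i$ admissible values of $j$, all of order $\ell$. These terms therefore have total mass $O(\ell\sum_{i\le\eta\ell}i^{-1/2}\ell^{-3/2})=O(\sqrt\eta)$, and the same holds with $i$ and $j$ exchanged. Now let $\eta\to0$. For the explicit formula, note that $2(2z-x)/(x^2\sqrt{z(x-z)})$ is a primitive of $(z(x-z))^{-3/2}$.
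\end{proof}

\section{Combinatorial structure}\label{sec:struct}

\subsection{The mass in solution as a Markov chain}

Let $h(n)=h_t(n)>0$ be the probability that $ER(n,p_t)$ has no large component. It is nonincreasing in $n$ and in $t$. For $m\le n$, put
\begin{equation}\label{eq:u}
u(n,m)=\Gamma(n,m)\,\frac{h(n-m)}{h(n)}\ \ge\ \Gamma(n,m),
\end{equation}
and let $u(n,m)=0$ for $m>n$. Given that a set of $m$ vertices is a component, the rest of the graph is an $ER(n-m,p)$. Hence, in $ER'(n,p)$ and for $i,j<\a$:
\begin{itemize}
\item the expected number of vertices in components of size $i$ is $b_iu(n,i)/w$;
\item the expected number of ordered pairs of vertices lying in distinct components, of sizes $i$ and $j$, is $b_ib_ju(n,i+j)/w^2$.
\end{itemize}

\begin{lemma}\label{lem:struct}
Given $(S(s))_{s\le t}$, the graph in solution at time $t$ is an $ER'(X_t,p_t)$ on $S(t)$. The process $X$ is a Markov chain, which jumps from $n$ to $n-k$, for $\a\le k\le2\a-2$, at rate
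\begin{equation}\label{eq:rate}
r_t(n,k)=\frac{u(n,k)}{2Nw^2}\sum_{i+j=k,\ i,j<\a}b_ib_j .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{MN}. Fix $S\subset[N]$, and run an auxiliary copy of the model on $[N]\setminus S$, with the same clocks. Examining the activations in chronological order shows that $S(t)=S$ if and only if the following two events occur.
\begin{itemize}
\item The pairs inside $S$ activated by time $t$ form no large component.
\item The auxiliary copy is entirely in the gel at time $t$. Moreover, each pair with exactly one end in $S$ which is activated by time $t$ is activated after its other end has entered that gel.
\end{itemize}
The first event depends on the clocks inside $S$, and the second on the other clocks. When both occur, the graph in solution consists of the activated pairs inside $S$, while $(S(s))_{s\le t}$ is determined by the auxiliary copy. Independence of the two families of clocks gives the first claim.

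In the filtration of the whole model, $X$ jumps by $-k$ at rate $1/N$ times the number of pairs joining two distinct clusters in solution of total size $k$. By the first claim, the conditional expectation of this rate given $(X_s)_{s\le t}$ is $r_t(X_t,k)$. This proves the second claim.
\end{proof}

The same rates govern the first appearance of a large component in the dynamic graph $(ER(n,p_t))_{t\ge0}$. In particular,
\begin{equation}\label{eq:dh}
-\partial_th_t(n)=h_t(n)\sum_kr_t(n,k).
\end{equation}
Moreover, from the state $(t,n)$, the time and size of the next jump of $X$ are distributed as those of the first large component of this dynamic graph, conditioned to have none at time $t$.

\subsection{An exact formula for the drift}

In the state $(t,n)$, the process $Y$ increases at speed $v$ and loses through jumps an average amount $J$ per unit of time, where
\[
v=\frac{(1+w)n}N,\qquad J=w\sum_kk\,r_t(n,k).
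\]
Let $\Sigma_j=\sum_\cC|\cC|^j$, the sum being over the components of $ER'(n,p)$. The susceptibility is
\begin{equation}\label{eq:chi}
\chi=\frac{\E\Sigma_2}N=\frac1{Nw}\sum_{m<\a}m\,b_m\,u(n,m).
\end{equation}

\begin{prop}\label{prop:drift}
In every state with $n\ge1$, the drift of $Y$ is
\[
v-J=-\chi\,(y-\bar y),\qquad\text{where}\quad 0\le\bar y\le w\a\left(1+\frac w2\right)+\frac{3w}2 .
\]
\end{prop}

\begin{proof}
We use a one-edge switching. Call a graph on $[n]$ \emph{admissible} if it has no large component. The law $ER'(n,p)$ gives each admissible graph a probability proportional to $w^{\#\text{edges}}$. Fix a pair $f$. Adding $f$ is a bijection from the graphs without $f$ which remain admissible after the addition, onto the admissible graphs containing $f$. It multiplies probabilities by $w$.

Weight each pair by the size of the component containing it once it is present, and sum over all pairs. Write $e(\cC)$ for the number of edges of $\cC$. The edges then have total weight $\sum_\cC|\cC|e(\cC)$. The absent pairs inside components have total weight
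\[
\sum_\cC|\cC|\left(\binom{|\cC|}2-e(\cC)\right)=\frac{\Sigma_3-\Sigma_2}2-\sum_\cC|\cC|e(\cC).
\]
The pairs between distinct components have total weight $\sum_{\cC\ne\cC'}|\cC|^2|\cC'|=n\Sigma_2-\Sigma_3$. Among these, we must exclude the pairs which create a large component. Their expected total weight is $N\sum_kkr_t(n,k)=NJ/w$. The bijection thus gives
\[
\E\sum_\cC|\cC|e(\cC)=w\,\E\left[\frac{\Sigma_3-\Sigma_2}2-\sum_\cC|\cC|e(\cC)+n\Sigma_2-\Sigma_3\right]-NJ.
\]
Let $U=\sum_\cC|\cC|(e(\cC)-|\cC|+1)\ge0$, so that $\sum_\cC|\cC|e(\cC)=\Sigma_2-n+U$. Rearranging, we get
\[
NJ=(1+w)n+y\,\E\Sigma_2-\E\left[\frac w2\Sigma_3+\frac{3w}2\Sigma_2+(1+w)U\right].
\]
This is the stated formula, with $\bar y$ equal to the last expectation divided by $\E\Sigma_2$.

It remains to bound $\bar y$. The surplus $e(\cC)-|\cC|+1$ is at most the number of edges of $\cC$ which lie on a cycle. Our bijection matches such edges with the absent pairs inside components. Hence $\E U\le\frac w2\E\Sigma_3$, and we conclude using $\Sigma_3\le\a\Sigma_2$.
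\end{proof}

Let
\[
\delta=3\a w_T,\qquad \rho=\delta+\a^{-1/2}.
\]
Then $\delta$ is of order $\a/N$, and $N^{-1/3}\le\rho\to0$. Up to time $T$, both $\bar y$ and the sizes of the jumps of $Y$ are at most $\delta$.

\begin{lemma}\label{lem:chi}
There is $c_0>0$ such that $\chi\ge c_0/(\rho+|y|)$ in every regular state.
\end{lemma}

\begin{proof}
Let $m_0=(\rho+|y|)^{-2}$. Then $1\le m_0<\a$ and $m_0\le N^{2/3}$. For $m\le m_0$ we have $my^2\le1$ and $|y|m^2\le m^{3/2}\le N$. By \eqref{eq:u} and Lemma \ref{lem:Gamma}, it follows that $u(n,m)\ge c$. Thus \eqref{eq:chi} gives $\chi\ge c\sum_{m\le m_0}m^{-1/2}\ge c\sqrt{m_0}$.
\end{proof}

\section{Convergence}\label{sec:conv}

In this section we prove Theorem \ref{th:conv}. The generator of $Y$ in the state $(t,n)$ is
\[
\cL f=vf'(y)+\sum_kr_t(n,k)\left(f(y-wk)-f(y)\right).
\]
We have only a lower bound on $\chi$. We therefore use a test function which vanishes near $0$, where the sign of the drift is unknown. For $\kappa\in(0,1]$, let
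\[
F(x)=\cosh\left(\kappa\,(x-2\delta)_+/\rho\right)-1,\qquad V(y)=F(|y|).
\]

\begin{lemma}\label{lem:lyap}
There are constants $\kappa,c_1>0$ such that, in every regular state,
\[
\cL V\le\frac{c_1}\rho\left(\frac\delta\rho-V(y)\right).
\]
\end{lemma}

\begin{proof}
If $-\delta\le y\le2\delta$, then $\cL V=V(y)=0$. For the other cases, put
\[
g=\frac{c_0|y|}{2(\rho+|y|)},\qquad z=\frac{(|y|-2\delta)_+}\rho .
\]
If $y>2\delta$, Proposition \ref{prop:drift} and Lemma \ref{lem:chi} give $J\ge v+g$. Since $F$ is convex and nondecreasing,
\[
\cL V\le vF'(y)-JF'(y-\delta)\le(v+g)\left(F'(y)-F'(y-\delta)\right)-gF'(y).
\]
If $y<-\delta$, they give $0\le J\le v-g$, and
\[
\cL V\le-vF'(|y|)+JF'(|y|+\delta)\le(v-g)\left(F'(|y|+\delta)-F'(|y|)\right)-gF'(|y|).
\]
In both cases $v+g\le C$. On $[|y|-\delta,|y|+\delta]$ we have
\[
F''\le(\kappa/\rho)^2\cosh(\kappa z+\kappa)\le e(\kappa/\rho)^2(V(y)+1).
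\]
Next, $g\ge\frac{c_0}4(z\wedge1)$ and $\cosh x-1=\sinh x\,\tanh(x/2)\le(x\wedge1)\sinh x$ for $x\ge0$. Hence
\[
gF'(|y|)\ge\frac{c_0\kappa}{4\rho}(z\wedge1)\sinh(\kappa z)\ge\frac{c_0\kappa}{4\rho}V(y).
\]
Altogether, with $C$ independent of $\kappa$,
\[
\cL V\le\frac{C\kappa^2\delta}{\rho^2}(V(y)+1)-\frac{c_0\kappa}{4\rho}V(y).
\]
Choose $\kappa$ so that $C\kappa\le c_0/8$. Since $\delta\le\rho$, the lemma holds with $c_1=c_0\kappa/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Fix $\eta\in(0,1/12]$ with $4\kappa\eta\le c_1(t_0-1)$. Let $t_1=1-\eta$ and $E=\{X_{t_1}\ge(1-\eta)N\}$. A particle in the gel at time $t_1$ belongs to a large component of the graph of activated pairs, which is an $ER(N,p_{t_1})$. By (F1) and Markov's inequality, $\P(E^c)\le Ce^{-c\a}$. On $E$ we have $|Y_{t_1}|\le2\eta$, and so $V(Y_{t_1})\le e^{2\kappa\eta/\rho}$.

Let $\tau=\inf\{t\ge t_1:|Y_t|>1/2\}$. Lemma \ref{lem:lyap} applies on $[t_1,\tau\wedge T)$, so Dynkin's formula gives
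\[
\E[V(Y_{\tau\wedge T});E]\le e^{\kappa/(6\rho)}+c_1T/\rho .
\]
On $\{\tau\le T\}$ we have $V(Y_\tau)\ge V(1/2)\ge e^{\kappa/(3\rho)}$. Therefore $\P(E,\tau\le T)\le Ce^{-c/\rho}$.

Now apply Dynkin's formula to $e^{c_1(t-t_1)/\rho}V(Y_t)$, stopped at $\tau$. For $t\in[t_0,T]$, this gives
\[
\E[V(Y_t);E,\tau>t]\le\frac\delta\rho+e^{(2\kappa\eta-c_1(t-t_1))/\rho}\le\frac\delta\rho+e^{-c/\rho}.
\]
We have $y^2\le8\delta^2+4\rho^2V(y)/\kappa^2$ for all $y$, and $|Y_t|\le C$. Combining these estimates,
\[
\E[Y_t^2]\le C\left(\delta^2+\delta\rho+e^{-c/\rho}+e^{-c\a}\right).
\]
Finally, $\delta\rho=\delta^2+\delta\a^{-1/2}$, and $e^{-c/\rho}\le e^{-c/(2\delta)}+e^{-c\sqrt\a/2}\le C\delta^2+e^{-c\sqrt\a/2}$. Hence
\begin{equation}\label{eq:Y2}
\E[Y_t^2]\le C\left(\frac{\a^2}{N^2}+\frac{\sqrt\a}N+e^{-c\sqrt\a}\right),\qquad t\in[t_0,T].
\end{equation}
Since $X_t-N/t=Y_t/w_t+O(1)$, the first claim follows.

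In particular, $X_t/N\to1/t$ in probability for each $t>1$. The function $X_t/N$ is nonincreasing with values in $[0,1]$. The function $1\wedge t^{-1}$ is continuous, equals $1$ on $[0,1]$ and vanishes at infinity. The convergence is therefore uniform on $\R_+$.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

\subsection{The rescaled process}

We now prove Theorem \ref{th:fluct}. Fix $t\in(t_0,T)$, and put $\zeta_s=MY_{t(s)}/\sigma$. Then $\xi_s=(1+o(1))\zeta_s+o(1)$, locally uniformly in $s$, so it suffices to study $\zeta$. In each of the three regimes, \eqref{eq:Y2} provides a constant $C_*$ such that
\begin{equation}\label{eq:tight}
\limsup_{N\to\infty}\E[\zeta_s^2]\le C_*\qquad\text{for every }s\in\R.
\end{equation}
This is the only place where $\a\gg\log^2N$ is used. It matters that $C_*$ does not depend on $s$, because we shall start the process in the distant past.

As long as $s$ and $\zeta_s$ are bounded, we have $y\to0$, $n\sim M$, $w\sim1/M$ and $v\sim1/t$. The process $\zeta$ then has slope $(1+o(1))M\eps/\sigma$, and it jumps by $-(1+o(1))k/\sigma$ at rate $t\eps\,r_{t(s)}(n,k)$. By Proposition \ref{prop:drift}, its drift is
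\begin{equation}\label{eq:driftzeta}
-t\eps\chi\,(\zeta_s-\bar\zeta),\qquad\text{where}\quad0\le\bar\zeta\le(1+o(1))\,\a/\sigma .
\end{equation}

\subsection{Small thresholds}

Thanks to \eqref{eq:driftzeta}, we need the cluster size distribution only to leading order. We obtain it from the classical representation of component counts as conditioned Poisson variables, see \cite{ABT}.

\begin{lemma}\label{lem:small}
Let $1\ll\a\ll N^{2/3}$. Consider a sequence of states $(t_N,n)$ with $t_N\to t$ and $y\sqrt\a\to0$. Then $u(n,m)\sim e^{\theta m/\a}$ uniformly in $m\le2\a$. Moreover,
\[
\frac{t\chi}{\sqrt\a}\to a,\qquad\frac{t^2}N\sum_kk\,r_{t_N}(n,k)\,\delta_{k/\a}\to\mu\quad\text{weakly},
\]
and $\mu$ is a probability measure with mean $a^2$.
\end{lemma}

\begin{proof}
\emph{1. Choice of a tilt.} The numbers $m^{m-1}e^{-m}/m!$ sum to $1$ and are equivalent to $(2\pi m^3)^{-1/2}$. For $m<\a$, they differ from $b_m$ by $O(w)$, and $w\a^{3/2}\to0$. Hence, for each $x\in\R$,
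\[
\sqrt\a\left(\sum_{m<\a}b_me^{xm/\a}-1\right)\longrightarrow\frac1{\sqrt{2\pi}}\left(\int_0^1\frac{e^{xz}-1}{z^{3/2}}\dd z-2\right).
\]
Both sides are continuous and strictly increasing in $x$, and the right-hand side vanishes at $\theta$. The solution $\theta_N$ of $\sum_{m<\a}b_me^{\theta_Nm/\a}=1+y$ therefore tends to $\theta$.

\emph{2. Poisson representation.} By the exponential formula,
\[
h(j)=j!\,(ew)^j(1+w)^{-\binom j2}A_j,\qquad\text{where}\quad\sum_{j\ge0}A_jz^j=\exp\left(\sum_{m<\a}\frac{b_mz^m}{mw}\right).
\]
Thus $u(n,m)=A_{n-m}/A_n$. Let $W=\sum_{m<\a}mP_m$, where the $P_m$ are independent with laws $\cP(b_me^{\theta_Nm/\a}/(mw))$. Then $\P(W=j)$ is proportional to $A_je^{\theta_Nj/\a}$, and so
\begin{equation}\label{eq:ratio}
u(n,m)=e^{\theta_Nm/\a}\,\frac{\P(W=n-m)}{\P(W=n)}.
\end{equation}

\emph{3. Local limit theorem.} We have $\E W=(1+y)/w=n$. The variance $\varsigma^2$ of $W$ is of order $N\sqrt\a$, so $\a/\varsigma\to0$. The third cumulant is at most $\a\varsigma^2$. It follows that $\phi(x):=\E e^{ix(W-n)/\varsigma}\to e^{-x^2/2}$ for each $x$. For $|\omega|\le\pi$, keeping only the terms with $m|\omega|\le\pi$ gives
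\[
-\log|\E e^{i\omega W}|=\sum_{m<\a}\frac{b_me^{\theta_Nm/\a}}{mw}(1-\cos m\omega)\ge cN\omega^2\left(\a\wedge|\omega|^{-1}\right)^{1/2}.
\]
As $\varsigma^{3/2}\le CN$, we deduce that $|\phi(x)|\le\exp(-c(x^2\wedge|x|^{3/2}))$ for $|x|\le\pi\varsigma$. By dominated convergence, uniformly in $0\le m\le2\a$,
\[
\varsigma\,\P(W=n-m)=\frac1{2\pi}\int_{-\pi\varsigma}^{\pi\varsigma}e^{ixm/\varsigma}\phi(x)\dd x\longrightarrow\frac1{\sqrt{2\pi}}.
\]
Together with \eqref{eq:ratio}, this proves the first claim.

\emph{4. The constants.} Let $I=\int_0^1e^{\theta z}z^{-1/2}\dd z$. Integrating by parts in \eqref{eq:theta} gives $I=e^\theta/\theta$. By \eqref{eq:chi}, we then get $t\chi/\sqrt\a\to I/\sqrt{2\pi}=a$. The convergence to $\mu$ follows from \eqref{eq:rate} and Lemma \ref{lem:riemann} with $\ell=\a$.

The total mass of the measure converging to $\mu$ is equivalent to $tJ$. Proposition \ref{prop:drift} gives $J=v+\chi(y-\bar y)\to1/t$, so $\mu$ has mass $1$. One more integration by parts gives
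\[
\int x\,\mu(\mathrm dx)=\frac{e^\theta}\pi\int_0^1(z^{-1/2}-z^{1/2})e^{\theta z}\dd z=\frac{e^\theta}\pi\cdot\frac I{2\theta}=a^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fluct}, Point 1]
If $\zeta$ is bounded, then $y\sqrt\a=O(\a^{3/4}N^{-1/2})\to0$. Lemma \ref{lem:small} therefore applies, uniformly over bounded values of $(s,\zeta)$. The jumps of $\zeta$ are $O(\a/\sigma)=o(1)$. By \eqref{eq:driftzeta}, its drift is $-a\zeta+o(1)$. Its infinitesimal variance is equivalent to
\[
\frac{t\eps}{\sigma^2}\sum_kk^2r_{t(s)}(n,k)\sim\frac t{M\a}\cdot\frac{N\a}{t^2}\int x\,\mu(\mathrm dx)=a^2.
\]

By \eqref{eq:tight}, every subsequence has a further subsequence along which $\zeta_{-L}$ converges in law for each integer $L$. We apply the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK}, which requires vanishing jumps and convergence of the drift and variance up to the exit times from compact sets. Along our subsequence, $\zeta$ converges to a process $\zeta^\infty$ indexed by $\R$, which solves $\mathrm d\zeta^\infty=-a\zeta^\infty\dd s+a\dd B$ on each half-line $[-L,\infty)$.

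The variable $\zeta^\infty_s-e^{-a(s+L)}\zeta^\infty_{-L}$ is centered Gaussian with variance $\frac a2(1-e^{-2a(s+L)})$. By Fatou's lemma, $\E[(\zeta_{-L}^\infty)^2]\le C_*$. Letting $L\to\infty$ shows that $\zeta^\infty$ is the stationary solution.
\end{proof}

\subsection{Critical thresholds}

Assume now that $\a/M^{2/3}\to\beta$.

\begin{lemma}\label{lem:H}
If $(t_N,n)$ are states with $t_N\to t$ and $M^{1/3}y\to\lam$, then $h_{t_N}(n)\to H(\lam)$. The function $H$ is positive, nonincreasing, integrable on $\R_+$ and of class $C^1$, with
\begin{equation}\label{eq:H}
-H'(\lam)=\int_\beta^{2\beta}K(x)\,e^{((\lam-x)^3-\lam^3)/6}\,H(\lam-x)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
If moreover $k/M^{2/3}\to x$, then Lemma \ref{lem:Gamma} gives
\begin{equation}\label{eq:Gammalim}
\log\Gamma(n,k)\to-\frac{\lam^2x}2+\frac{\lam x^2}2-\frac{x^3}6=\frac{(\lam-x)^3-\lam^3}6 .
\end{equation}
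Keep $n\sim M$ fixed, and parametrize time by $\lam=M^{1/3}y$, which increases at speed $M^{1/3}v\sim M^{1/3}/t$. For bounded $\lam$, \eqref{eq:rate} and \eqref{eq:dh} become
\begin{equation}\label{eq:dhlam}
-\partial_\lam h(n)=(1+o(1))\,\frac{M^{2/3}}2\sum_{i,j<\a,\ i+j\ge\a}b_ib_j\,\Gamma(n,i+j)\,h(n-i-j).
\end{equation}
The right-hand side is bounded, by \eqref{eq:Gammalim} and Lemma \ref{lem:riemann} with $\ell=M^{2/3}$. Changing $\lam$ by $o(1)$ thus changes $h(n)$ by $o(1)$. The convergence $h(n)\to H(\lam)$ now follows from (F2), and $H$ is continuous and nonincreasing.

The same convergence gives $h(n-k)\to H(\lam-x)$ when $k/M^{2/3}\to x$. We may therefore integrate \eqref{eq:dhlam} over a bounded interval and pass to the limit, using Lemma \ref{lem:riemann}. This yields \eqref{eq:H}, whose right-hand side is continuous.

For $\lam<0$, the bound on $\E|\cC(1)|$ in (F1) and Markov's inequality for $\sum_\cC|\cC|^2$ give $1-H(\lam)\le1/(\beta^2|\lam|)$. So $H$ is positive near $-\infty$. At a first zero of $H$, \eqref{eq:H} would give $H'<0$, which contradicts $H\ge0$. Hence $H>0$ everywhere.

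Finally, if $B_s+\lam s-s^2/2>0$ on $[\beta,2\beta]$, then $\gamma(\lam)\ge\beta$. Therefore $H(\lam)\le\P(\sup_{[0,2\beta]}|B|\ge\lam\beta-2\beta^2)$ for $\lam>0$, which is integrable.
\end{proof}

By \eqref{eq:H}, the total jump rate of $\Lambda$ at $\lam$ is $-H'(\lam)/H(\lam)$, which is at most $\int K/H(\lam)$. It is thus bounded on every half-line $(-\infty,\lam]$. As $\Lambda$ rises at unit speed, it does not explode.

\begin{lemma}\label{lem:Pi}
The law $\Pi$ is invariant for $\Lambda$. If a Markov process indexed by $\R$ has the transitions of $\Lambda$, and if its marginals $(\Pi_s)_{s\in\R}$ form a tight family, then $\Pi_s=\Pi$ for all $s$.
\end{lemma}

\begin{proof}
The process climbs from $\lam$ to $\lam'$ without jumping with probability $H(\lam')/H(\lam)$. Consider a path $(\lam_s)_{s\le L}$ with jumps of sizes $x_1,\dots,x_j$ at times $s_1<\dots<s_j$. When these probabilities are multiplied by the rates \eqref{eq:q}, the factors $H$ telescope. Given $\lam_0$, the path therefore has density
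\begin{equation}\label{eq:path}
\frac{H(\lam_L)}{H(\lam_0)}\prod_{i=1}^jK(x_i)\,e^{(\lam_{s_i}^3-\lam_{s_i-}^3)/6}
\end{equation}
with respect to $\prod_i\mathrm ds_i\dd x_i$. If $\lam_0$ has law $\Pi$, the first factor is replaced by a constant times $H(-\lam_0)H(\lam_L)\dd\lam_0$.

Now replace the path by $s\mapsto-\lam_{(L-s)-}$. The new path has unit slope and the same jump sizes, in reverse order. This transformation preserves Lebesgue measure on the parameters $(\lam_0,(s_i),(x_i))$. It also preserves $H(-\lam_0)H(\lam_L)$ and the product in \eqref{eq:path}. Hence $\Lambda_L$ has the law of $-\Lambda_0$, which is $\Pi$.

We prove the second claim by Doeblin's argument. Given $R>0$, choose $j\ge2$ with $j\beta/8\ge R+1$, and let $L=3j\beta/2$. On paths with $|\lam_0|\le R$ and exactly $j$ jumps, all of sizes in $[5\beta/4,7\beta/4]$, the density \eqref{eq:path} is bounded below. The sum of $j$ independent uniform variables on this interval has a density which is bounded below on $[L-j\beta/8,L+j\beta/8]$. There is thus $c_R>0$ such that, from any starting point in $[-R,R]$, the law of $\Lambda_L$ dominates $c_R$ times the uniform law on $[-1,1]$.

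Let $d_s$ be the mass of the positive part of $\Pi_s-\Pi$. It is at most $1$, and nonincreasing in $s$. Suppose that $d_{s_0}=d>0$. Choose $R$ such that $\Pi$ and all the $\Pi_s$ give mass at most $d/2$ to the complement of $[-R,R]$. For $s\le s_0$, the positive and negative parts of $\Pi_s-\Pi$ then each give mass at least $d/2$ to $[-R,R]$. It follows that $d_{s+L}\le d_s-c_Rd/2$ for all $s\le s_0$. This contradicts $d_s\le1$ as $s\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fluct}, Point 2]
Consider a sequence of states in which $s$ is bounded and $\zeta=M^{1/3}y\to\lam$. The slope of $\zeta$ tends to $1$. A jump with $k$ particles has size $(1+o(1))k/M^{2/3}$ and rate
\[
t\eps\,r_{t(s)}(n,k)\sim\frac{M^{2/3}}2\,\Gamma(n,k)\,\frac{h(n-k)}{h(n)}\sum_{i+j=k,\ i,j<\a}b_ib_j .
\]
By \eqref{eq:Gammalim} and Lemmas \ref{lem:riemann} and \ref{lem:H}, the jump measure converges weakly to the finite measure \eqref{eq:q}.

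Suppose that $\zeta_{-L}$ converges in law. Then the time and the endpoint of the next jump converge in law to those of $\Lambda$. By induction, the same holds jointly for the first $j$ jumps, for any $j$. Since $\Lambda$ does not explode, $\zeta$ converges to $\Lambda$ in the Skorokhod topology from time $-L$ on.

As in Point 1, \eqref{eq:tight} allows us to extract a subsequence along which this holds for every integer $L$. The limit is a Markov process indexed by $\R$, with the transitions of $\Lambda$ and second moments at most $C_*$. By Lemma \ref{lem:Pi}, it is the stationary process with marginal $\Pi$. The same lemma shows that $\Pi$ is the only invariant law.
\end{proof}

\subsection{Large thresholds}

\begin{proof}[Proof of Theorem \ref{th:fluct}, Point 3]
Here $y=\eps\zeta$. The process $\zeta$ has slope $1+o(1)$, and its jumps have sizes between $1-o(1)$ and $2+o(1)$. We work on a bounded interval $[-L',L]$, with $L'$ to be chosen. By \eqref{eq:tight}, we may assume $|\zeta_{-L'}|\le R$, up to an event of probability at most $C_*/R^2+o(1)$.

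\emph{1. The process goes below $0.4$.} We have $\rho=O(\eps)$, so Lemma \ref{lem:chi} gives $\eps\chi\ge c/(1+|\zeta|)$. By \eqref{eq:driftzeta}, the drift is then at most $-c_2$ when $\zeta\ge1.1$, for a constant $c_2>0$ independent of $R$ and $L'$. By optional stopping, the expected time needed to go from a level $z>1.1$ to $(-\infty,1.1]$ is at most $(z+1)/c_2$. Here and below, times are truncated at the end of the interval.

From a level in $(0.4,1.1]$, the process either jumps or reaches $1.3$ within one unit of time. Such a jump ends below $0.4$. On $[1.1,1.3]$ the drift is negative, which forces the jump rate to be at least $1/3$. A jump thus occurs before level $1.3$ with probability at least $1-e^{-1/20}$. If it does not, we start again from $1.3$.

The number of attempts is dominated by a geometric variable. Hence the process enters $(-\infty,0.4]$ within $L_0$ units of time, except with probability at most $C(R+1)/L_0$. At the time of entrance, its value lies in $[-R-2,0.4]$.

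\emph{2. From there on, it follows the sawtooth.} This is the argument of \cite{MN}, needed here for boundedly many jumps only. Start from a state with $\zeta\in[-R-2,0.4]$, and let $\eta<0.1$. Consider the unconditioned dynamic graph on the same $n\sim M$ vertices. At the time corresponding to a level $z>0$, we have $np-1\sim z\eps\gg n^{-1/3}$. By (F3), its largest component then has size $(2z+o(1))\a$ w.h.p.

Thus, w.h.p., this graph has no large component up to level $1/2-\eta$. In particular, the event on which we condition after \eqref{eq:dh} has probability $1-o(1)$. At level $1/2+\eta$, w.h.p.\ the graph has a large component, and none of size above $(1+3\eta)\a$. The next jump of $\zeta$ therefore starts within $\eta$ of $1/2$ and ends within $5\eta$ of $-1/2$, w.h.p. By the strong Markov property, the same holds for any bounded number of subsequent jumps.

Take $L'=L+L_0+R+3$, so that the first of these jumps occurs before time $-L$. Letting $N$, then $L_0$, then $R$ tend to infinity completes the proof.
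\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Clusters in solution}

\begin{proof}[Proof of Theorem \ref{th:typical}]
The case $t=0$ is trivial. Let $t>0$, and let $\cT$ have $m$ vertices, with $m<\a$. By Lemma \ref{lem:struct}, for $n\ge m$,
\[
\P(\cC_{\rm typ}(t)=\cT\mid X_t=n)=\frac{h(n-m)}{h(n)}\,\P_{ER(n,p_t)}(\cC(1)=\cT)\ge\P_{ER(n,p_t)}(\cC(1)=\cT).
\]
By Theorem \ref{th:conv}, $X_tp_t\to t\wedge1$ in probability. So (F1) gives
\[
\liminf_{N\to\infty}\P(\cC_{\rm typ}(t)=\cT)\ge\P(\mathrm{GW}(t\wedge1)=\cT).
\]
The tree $\mathrm{GW}(t\wedge1)$ is almost surely finite, so these lower bounds sum to $1$ over $\cT$. Each of them must therefore be the limit.
\end{proof}

For $\a\ll N^{2/3}$, the Galton--Watson description fails at the scale of the threshold. Indeed, by Lemma \ref{lem:small}, clusters of size $m<\a$ are more frequent by a factor $e^{\theta m/\a}$ than it would predict.

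\subsection{Clusters in the gel}

\begin{proof}[Proof of Theorem \ref{th:gel}]
Let $f\ge0$ be bounded and continuous. By exchangeability of the particles and Lemma \ref{lem:struct},
\[
\E f(Z,G/\a)\ge\int_1^\infty\E\left[\frac1N\sum_kf(t,k/\a)\,k\,r_t(X_t,k)\right]\dd t .
\]
Fix $t>1$. Since $1\ll\a\ll N^{2/3}$, \eqref{eq:Y2} gives $\sqrt\a\,Y_t\to0$ in probability. By Lemma \ref{lem:small}, the quantity in brackets then converges in probability to $t^{-2}\int f(t,x)\mu(\mathrm dx)$. Fatou's lemma yields
\[
\liminf_{N\to\infty}\E f(Z,G/\a)\ge\int_1^\infty\!\!\int f(t,x)\,\mu(\mathrm dx)\,\frac{\mathrm dt}{t^2}.
\]
The right-hand side is the integral of $f$ against a probability measure. Applying the inequality to $\|f\|_\infty-f$ gives the matching upper bound.
\end{proof}

\subsection{What remains of the assumption on the threshold}

Theorems \ref{th:conv}, \ref{th:typical} and \ref{th:gel} allow $\a$ to tend to infinity arbitrarily slowly, whereas Point 1 of Theorem \ref{th:fluct} requires $\a\gg\log^2N$. The reason is the term $e^{-c\sqrt\a}$ in \eqref{eq:Y2}, which bounds what is left at time $t$ of the passage through time $1$. For smaller thresholds, we expect the same Gaussian limit once $N/t$ is replaced by a suitable deterministic centering, but we have not proved this. We also leave open the law of the phase of the sawtooth in Point 3.

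\end{document}
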